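\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bCP{\mathbb{CP}}
\def\bZ{\mathbb{Z}}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Lagrangian mean curvature flow with surgery in $\bCP^2$]{Lagrangian mean curvature flow with surgery in the\\complex projective plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Evans's theorem that an embedded equivariant monotone Lagrangian torus in $\bCP^2$ converges to the minimal Clifford torus under mean curvature flow with finitely many surgeries. No blow-up limits are taken. When the profile curve is placed on a round sphere in $\bR^3$, its coordinates satisfy heat equations, and the theorem follows from Sturm's theorem, the maximum principle and two short computations with an ordinary differential equation.
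\end{abstract}

\maketitle

\section{Introduction}

The Clifford and Chekanov tori are the first two members of Vianna's infinite family of monotone Lagrangian tori in $\bCP^2$ \cite{Vianna}, and they are related by a mutation. Evans \cite{Evans} recognised this mutation as the natural surgery at a neck pinch of Lagrangian mean curvature flow. For equivariant tori, which have the $(S^1\times\bZ_2)$-symmetry recalled in Section \ref{sec-tori}, he defined a neck-to-neck surgery and obtained the following result in the spirit of the Thomas--Yau conjecture (\cite{TY}, \cite{Joyce}).

\begin{thm}[Main theorem]\label{thm-main}
Give $\bCP^2$ the Fubini--Study metric. Starting from any embedded equivariant monotone Lagrangian torus, mean curvature flow with neck-to-neck surgery can be run for all time. However the surgeries are chosen, there are only finitely many, and the flow converges smoothly to the minimal Clifford torus as $t\to\infty$.
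\end{thm}

The proof in \cite{Evans}, substantial parts of which are in the thesis \cite{Thesis}, begins by classifying the singularities. It adapts Neves's compactness theorem \cite{Neves} to $\bCP^2$ and identifies the type I and type II blow-ups following Wood \cite{Wood}. It then locates the place to cut by a Scale Lemma, whose barriers are estimated using holomorphic polygons. Convergence is deduced from a theorem of Chen--He \cite{ChenHe}. The purpose of this paper is to prove Theorem \ref{thm-main} without the compactness theorem, the blow-ups, the polygons or the theorem of Chen--He. We describe the argument in the order in which it appears.

In Section \ref{sec-equiv} we write the flow of the profile curve $\gamma$ as a system of heat equations. Sturm's theorem then shows that the pattern in which $\gamma$ crosses a line or a moving circle stops changing before the singular time. We also prove the two facts about stationary curves that we need, each in a few lines.

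In Section \ref{sec-sing} we prove the Scale Lemma with no hypothesis on the singularity. This is the main simplification. An arc confined to a right-angled sector cannot approach the origin unless its ends do, and we use this twice. In the sectors between the diagonals, it shows that the innermost crossing of $\gamma$ with a diagonal approaches the origin. In the sectors between the axes, it shows that this crossing is joined to an axis by an arc lying near the origin. That arc is the neck.

In Section \ref{sec-conv} we show that any flow which exists for all time converges to the minimal Clifford torus. We need no curvature bound for this. It is enough to follow the curve from one well-chosen point, at times when the mean curvature is small in $L^2$. Section \ref{sec-surgery} carries out the surgery and finishes the proof.

Several ideas are taken from \cite{Evans}: the surgery itself, the count of crossings with the diagonals, the area comparison which keeps that count positive, and the use of stationary curves as barriers. No result of that paper is assumed. The reduction to a weighted length goes back to Hsiang--Lawson \cite{HL}, and our use of Sturm's theorem near a singular time is modelled on Altschuler--Angenent--Giga \cite{AAG}. The fact that the flow stays smooth while it avoids the origin is a case of the Grayson-type theorem of Angenent and Oaks (\cite{An90}, \cite{An91}, \cite{Oaks}). To keep the paper self-contained we prove this case in Appendix \ref{appendix}, by the distance comparison method of Huisken \cite{Huisken} and Andrews--Bryan \cite{AB}, which Bryan--Langford--Zhu \cite{BLZ} carried over to the sphere.

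The closest later work is that of Fujihara--Kajigaya--Wood \cite{FKW}. They prove convergence of cohomogeneity-one Lagrangian flows in positive K\"ahler--Einstein manifolds, also through an area-preserving weighted curve shortening flow. They assume that zero is a regular value of the moment map, which fails here, and in their setting no surgery is needed. For symmetric neck pinches in Calabi--Yau manifolds, see Lotay--Oliveira \cite{LO} and Lambert--Wood \cite{LW}.

\section{Preliminaries}

\subsection{Monotone Lagrangians}

We normalise the Fubini--Study metric so that each projective line is a round sphere of radius $1/2$ and area $\pi$. The Einstein constant is then $6$, and a Lagrangian $L$ is \emph{monotone} if $6\int_D\omega=\pi\mu(D)$ for every $D\in\pi_2(\bCP^2,L)$, where $\mu$ is the Maslov index.

\subsection{Parabolic equations for curves}

We use the basic theory of curve shortening flow with a smooth drift on a surface (\cite{An90}, \cite{An91}). Solutions exist for a short time and are unique, and embedded curves stay embedded. A solution can be continued as long as it has bounded curvature and stays in a compact set. Apart from this, maximum principles and interior parabolic estimates, we need only the following form of Sturm's theorem.

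\begin{thm}[Angenent \cite{An88}]\label{thm-sturm}
Let $f\not\equiv0$ be a smooth solution of $f_t=Af_{yy}+Bf_y+Cf$ on $S^1\times[0,T)$, where the coefficients are smooth and $A>0$. The number of zeros of $f(\cdot,t)$ is finite for $t>0$, is non-increasing in $t$, and drops strictly across any positive time at which there is a multiple zero.
\end{thm}

In particular there is a $t_0<T$ such that on $[t_0,T)$ all zeros are simple, so that they are constant in number and move smoothly.

\section{Equivariant Lagrangians in \texorpdfstring{$\bCP^2$}{CP2}}\label{sec-equiv}

\subsection{Clifford and Chekanov tori}\label{sec-tori}

An embedded \emph{equivariant} torus is a Lagrangian of the form
\[L_\gamma=\{[ze^{i\alpha}:ze^{-i\alpha}:1] : z\in\gamma,\ \alpha\in\bR\},\]
where $\gamma\subset\bC\setminus\{0\}$ is a smooth closed embedded curve, invariant under $z\mapsto-z$ and $z\mapsto\bar z$, with $\gamma/\{\pm1\}$ connected. Either $\gamma$ is one Jordan curve around the origin (\emph{Clifford type}), or it is a pair of Jordan curves exchanged by $z\mapsto -z$ (\emph{Chekanov type}). The unit circle gives the minimal Clifford torus.

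By symmetry, $\gamma$ meets the real and imaginary axes orthogonally. It is determined by its intersection $\sigma$ with the closed first quadrant $Q$, and this is a single arc which meets the axes only at its ends. We call $\sigma$ the \emph{quarter arc}. Its ends lie on different axes in the Clifford case and on the same axis in the Chekanov case. The \emph{diagonals} are the lines $\operatorname{Re}z=\pm\operatorname{Im}z$, which form the cone called $C^0_{\pi/2}$ in \cite{Evans}. We write $n(\gamma)$ for the number of points of $\sigma$ on the diagonal of $Q$.

Identify $\bC\cup\{\infty\}$ with a projective line $S$ by $z\mapsto[z:z:1]$. For $z=e^{u+i\phi}$ put
\[x=\frac{2|z|^2}{1+2|z|^2},\qquad X_1+iX_2=\sqrt{x(1-x)}\,e^{i\phi}.\]
Then $X=(X_1,X_2,x)$ maps $S$ isometrically onto the sphere in $\bR^3$ with centre $o=(0,0,\frac12)$ and radius $\frac12$. The origin is the pole $x=0$, the unit circle is $\{x=2/3\}$, and the axes and diagonals become great circles. We have
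\begin{equation}\label{eqn-coords}
g=x(1-x)(du^2+d\phi^2),\qquad dx=2x(1-x)\,du,\qquad \omega=\tfrac12\,dx\wedge d\phi.
\end{equation}
All areas are measured on $S$. Thus $Q$ has area $\pi/4$, and the disc $B_a=\{x<a\}$ has area $\pi a$.

\begin{lem}\label{lem-monotone}
The torus $L_\gamma$ is monotone if and only if the region $\Omega\subset\bC$ enclosed by $\gamma$ has area $2\pi/3$. Equivalently, each component of $\gamma$ bounds a disc of area $\pi/3$ in $S\setminus\{0\}$. In this case $n(\gamma)\geq1$.
\end{lem}

\begin{proof}
It suffices to test three classes, which generate a subgroup of finite index: a projective line, the cone from the origin over an $\alpha$-circle, and the disc in $\bC$ bounded by a component of $\gamma$. The first has area $\pi$ and index $6$. In the affine chart the Lagrangian angle is $\arg(\gamma\gamma')$ up to a constant. So the second class, which has area $0$, has index $0$, and the third has index $4$ in the Clifford case and $2$ in the Chekanov case. This gives the area condition. If $n(\gamma)=0$, then $\Omega\cap Q$ lies on one side of the diagonal, so its area is at most $\pi/8$. For a monotone torus this area is $\pi/6$.
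\end{proof}

\subsection{The mean curvature and the evolution equations}\label{sec-mc}

The $\alpha$-circles cross $S$ orthogonally and have length $2\pi\sqrt x$, so $L_\gamma$ has area $\pi\int_\gamma\sqrt x\,ds$, where $s$ is arclength on $S$. Exchanging the first two homogeneous coordinates is an isometry which preserves $L_\gamma$, fixes $S$ and reverses its normal vectors. Hence the mean curvature vector is tangent to $S$ along $\gamma$, and the first variation formula gives
\[\vec H=\vec k-(\nabla\log\sqrt x)^\perp,\]
where $\vec k$ is the geodesic curvature vector of $\gamma$ in $S$. As vectors in $\bR^3$,
\[\vec k=X_{ss}+4(X-o),\qquad \nabla\log\sqrt x=\big((\tfrac1x-2)X_1,\ (\tfrac1x-2)X_2,\ 2-2x\big).\]
Up to reparametrisation, mean curvature flow is therefore
\begin{equation}\label{eqn-flow}
X_t=X_{ss}+Y(X),\qquad Y(X)=\big((6-\tfrac1x)X_1,\ (6-\tfrac1x)X_2,\ 6x-4\big).
\end{equation}
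Wherever the curve is a graph $u=u(\phi,t)$, the conformal coordinates \eqref{eqn-coords} turn this into
\begin{equation}\label{eqn-graph}
u_t=\frac1{x(1-x)}\left(\frac{u_{\phi\phi}}{1+u_\phi^2}+3x-2\right).
\end{equation}

From now on $\gamma_t$, $0\leq t<T$, is the maximal solution of \eqref{eqn-flow} in $S\setminus\{0\}$ starting from the profile curve of an embedded equivariant monotone torus, and $\sigma_t$ is its quarter arc.

\begin{lem}\label{lem-preserved}
Each $L_{\gamma_t}$ is an embedded equivariant monotone torus of the same type as $L_{\gamma_0}$.
\end{lem}

\begin{proof}
Embeddedness is preserved, and so are the symmetries, by uniqueness. The symmetry $z\mapsto-z$ acts freely on the parameter space, so a point of $\gamma_t$ at $\infty$ would be a double point. Hence $\gamma_t\subset\bC\setminus\{0\}$ and the type cannot change. Let $D_t\subset S\setminus\{0\}$ be the disc bounded by a component of $\gamma_t$. By \eqref{eqn-coords} we have $\Delta\log\sqrt x=-2$, so the Gauss--Bonnet and divergence theorems give
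\[\frac d{dt}|D_t|=-(2\pi-4|D_t|)+2|D_t|=6|D_t|-2\pi.\]
Thus $|D_t|=\pi/3$ for all $t$.
\end{proof}

By \eqref{eqn-flow}, Theorem \ref{thm-sturm} applies on each component of $\gamma_t$ to two kinds of function.
\begin{enumerate}
\item The functions $X_1\pm X_2$, which vanish on the diagonals, solve $f_t=f_{ss}+(6-\frac1x)f$. In particular $n(\gamma_t)$ is finite for $t>0$ and non-increasing.
\item If $\bar x(t)$ solves $\bar x'=6\bar x-4$, then $x-\bar x(t)$ solves $f_t=f_{ss}+6f$. By monotonicity this function is not identically zero, unless $\gamma_t$ is the unit circle.
\end{enumerate}
In the second case, a point of $\gamma_t$ on an axis is a critical point of $x$, so it is never a simple zero. Hence for $t$ near $T$ the circle $\{x=\bar x(t)\}$ cuts $\gamma_t$ into finitely many smoothly moving pieces, and \emph{no piece gains or loses a point on an axis}.

\subsection{Minimal equivariant Lagrangians}\label{sec-minimal}

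We call a curve in $S\setminus\{0\}$ \emph{stationary} if $\vec H=0$. These are the geodesics of the metric $xg=h^2(du^2+d\phi^2)$, where $h=x\sqrt{1-x}$. If $\beta$ is the angle between the curve and $\partial_u$, Clairaut's relation says that
\[h\sin\beta=c\]
is constant. If $c=0$, the curve is a meridian, continued straight through $\infty$. Otherwise we orient it so that $c>0$. It then stays in the compact set $\{h\geq c\}$ and is a graph over all $\phi\in\bR$, with $0<\beta<\pi$ and $u_\phi=\cot\beta$. By \eqref{eqn-graph} and \eqref{eqn-coords},
\begin{equation}\label{eqn-ode}
\beta_\phi=3x-2,\qquad x_\phi=2x(1-x)\cot\beta.
\end{equation}

\begin{lem}\label{lem-barrier}
For every $a\in(0,2/3)$ there is a stationary arc in $\{0<x\leq a\}$ which is a graph over an interval of angles of length greater than $\pi/2$.
\end{lem}

\begin{proof}
For small $c>0$, solve \eqref{eqn-ode} from $\phi=0$ with $\beta=\pi/2$, $h(x)=c$ and $x<a$. While $x\leq a$ we have $\beta_\phi\leq3a-2<0$. Since $\beta$ stays positive, $x$ reaches $a$ at a first angle $\phi_a>0$, and there $\beta$ equals $\beta_a=\arcsin(c/h(a))=O(c)$. Along the way $x\geq h=c/\sin\beta\geq c/\beta$. Therefore
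\[\phi_a=\int_{\beta_a}^{\pi/2}\frac{d\beta}{2-3x}\geq\int_{\beta_a}^{\pi/2}\left(\frac12+\frac{3c}{4\beta}\right)d\beta=\frac\pi4-\frac{\beta_a}2+\frac{3c}4\log\frac\pi{2\beta_a}.\]
This exceeds $\pi/4$ when $c$ is small. The function $x(\phi)$ is even, so the arc over $[-\phi_a,\phi_a]$ is as required.
\end{proof}

\begin{lem}\label{lem-rigid}
Let $\Gamma$ be a maximal stationary curve through an interior point of $Q$. If every transverse intersection of $\Gamma$ with an axis in $S$ is orthogonal, then $\Gamma$ is the unit circle.
\end{lem}

\begin{proof}
A meridian through the interior of $Q$ crosses the axes obliquely at $\infty$, so $c\neq0$. Then $y=\cos\beta$ vanishes at $\phi=0$ and $\phi=\pi/2$. From \eqref{eqn-ode},
\[-y_{\phi\phi}=\big((3x-2)^2+6x(1-x)\big)y=\big(1+3(1-x)^2\big)y.\]
By Wirtinger's inequality on $[0,\pi/2]$,
\[4\int y^2\leq\int y_\phi^2=\int\big(1+3(1-x)^2\big)y^2.\]
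As $1+3(1-x)^2<4$, we get $y\equiv0$, and hence $x\equiv2/3$.
\end{proof}

\section{The flow of equivariant Lagrangian tori in \texorpdfstring{$\bCP^2$}{CP2}}

\subsection{A Thomas--Yau-type theorem}

We shall deduce Theorem \ref{thm-main} from the following more precise statement. Neck-to-neck surgery is recalled in Definition \ref{def-surgery}.

\begin{thm}\label{thm-detail}
Let $L_{\gamma_t}$, $0\leq t<T$, be the maximal mean curvature flow of an embedded equivariant monotone torus.
\begin{enumerate}
\item If $T<\infty$, the flow has a singularity at the origin. Neck-to-neck surgery can then be performed at every sufficiently small scale, at times arbitrarily close to $T$.
\item Every neck-to-neck surgery gives an embedded equivariant monotone torus of the other type, with strictly smaller $n$.
\item If $T=\infty$, then $\gamma_t$ is eventually a graph over the unit circle, and $L_{\gamma_t}$ converges smoothly to the minimal Clifford torus.
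\end{enumerate}
In particular $T<\infty$ for tori of Chekanov type, and $T=\infty$ for tori with $n=1$.
\end{thm}

\subsection{Finite-time singularities}\label{sec-sing}

\begin{lem}\label{lem-origin}
If $T<\infty$, then $\inf_{t<T}\min_{\gamma_t}x=0$.
\end{lem}

This is the Grayson-type statement mentioned in the introduction, and it is proved in Appendix \ref{appendix}. At a minimum of $x$ on $\gamma_t$, the curvature vector $-\nabla\log\sqrt x$ of the $\alpha$-circle is normal to $L_{\gamma_t}$ and has length $\sqrt{(1-x)/x}$. So if $T<\infty$, the second fundamental form of $L_{\gamma_t}$ blows up at the origin. In particular $T$ is also the maximal existence time of the mean curvature flow in $\bCP^2$.

\begin{lem}\label{lem-sector}
Let $\eta_t\subset\gamma_t$, $t_0\leq t<T$, be compact arcs with continuously moving ends, all lying in a fixed sector $\{|\phi-b|\leq\pi/4\}$. If the ends stay a positive distance from the origin, then so do the arcs.
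\end{lem}

\begin{proof}
Choose $a\in(0,2/3)$ such that $x>a$ on $\eta_{t_0}$ and at the ends of every $\eta_t$. Rotate the arc of Lemma \ref{lem-barrier} so that it crosses the sector and its ends lie outside the sector. Initially it separates $\eta_t$ from the origin within the sector. A first point of contact would be a tangency in the interior of both arcs, and near it both would be graphs solving \eqref{eqn-graph}. The strong maximum principle rules this out.
\end{proof}

\begin{defn}\label{def-neck}
Fix an end of the quarter arc $\sigma$ and some $\varepsilon\in(0,\pi/4)$. Take the ray in $Q$ which makes the angle $\pi/4+\varepsilon$ with the axis through that end. Suppose that $\sigma$ meets this ray, and let $p$ be the intersection point nearest the origin. The subarc of $\sigma$ from the chosen end to $p$ is a \emph{neck of scale $a$} if it lies in $B_a$. The neck is \emph{transverse} if $\sigma$ crosses the ray transversely at $p$.
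\end{defn}

\begin{lem}[Scale Lemma]\label{lem-scale}
If $T<\infty$, then for every $a\in(0,2/3)$ there are times arbitrarily close to $T$ at which $\sigma_t$ has a transverse neck of scale $a$.
\end{lem}

\begin{proof}
Let $\bar x$ solve $\bar x'=6\bar x-4$ with $\bar x(T)=a/2$. Choose $t_0<T$ such that on $[t_0,T)$ we have $a/2\leq\bar x<a$ and all zeros of $X_1\pm X_2$ and $x-\bar x$ are simple. Let $q(t)$ be the point of $\sigma_t$ on the diagonal which is nearest the origin. It exists by Lemma \ref{lem-monotone}.

First cut $\gamma_t$ along the diagonals. This gives finitely many moving arcs, each lying in a fixed right-angled sector, with $x\geq x(q(t))$ at its ends. If $q(t)$ stayed away from the origin, then by Lemma \ref{lem-sector} so would all of $\gamma_t$, contradicting Lemma \ref{lem-origin}. So there are times $t_j\to T$ with $q(t_j)\to0$.

Next cut $\gamma_t$ along the circle $\{x=\bar x(t)\}$, and consider the finitely many pieces inside it. By Section \ref{sec-mc}, a piece which misses the axes at one time misses them for all $t\in[t_0,T)$. Such a piece lies in a fixed quadrant and has $x\geq a/2$ at its ends, so it stays away from the origin by Lemma \ref{lem-sector}. For large $j$, the point $q(t_j)$ therefore lies on a piece which meets an axis. In other words, a subarc of $\sigma_{t_j}$ inside $B_a$ joins $q(t_j)$ to an end of $\sigma_{t_j}$.

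Finally, turn the diagonal away from that end through a small angle $\varepsilon$. Since $\sigma_{t_j}$ is transverse to the diagonal, the innermost crossing stays transverse and moves only slightly along $\sigma_{t_j}$. This gives the neck.
\end{proof}

The next lemma provides room for the rescaling which follows the surgery.

\begin{lem}\label{lem-infinity}
If $T<\infty$, then $\sup_{t<T}\max_{\gamma_t}x<1$.
\end{lem}

\begin{proof}
The curve is not the unit circle, which is stationary, so we may take $\bar x\equiv2/3$ in Section \ref{sec-mc}. For $t\in[t_0,T)$, let $\eta_t$ be one of the moving pieces of $\gamma_t$ in $\{x\geq2/3\}$. By the area condition in Lemma \ref{lem-monotone}, this region does not contain all of $\sigma_t$. So $\eta_t$ is an arc which misses one of the axes, the same one for all $t$, and hence $|X_i|>0$ on $\eta_t$ for a fixed $i\in\{1,2\}$.

On $\eta_t$ we have $6-\frac1x>0$, so $(\partial_t-\partial_s^2)|X_i|\geq0$ by \eqref{eqn-flow}. The function $e^{-6t}(x-\frac23)$ solves $f_t=f_{ss}$ and vanishes at the ends of $\eta_t$. By the maximum principle there is a constant $C$ such that
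\[e^{-6t}(x-\tfrac23)\leq C|X_i|\leq C\sqrt{1-x}\qquad\text{on }\eta_t.\]
As $T<\infty$, this keeps $x$ away from $1$.
\end{proof}

\subsection{Convergence to the Clifford torus}\label{sec-conv}

\begin{prop}\label{prop-conv}
If $T=\infty$, then for large $t$ the curve $\gamma_t$ is a graph $u=u(\phi,t)$ over the unit circle, and $u(\cdot,t)\to0$ smoothly as $t\to\infty$.
\end{prop}

\begin{proof}
Since $\frac d{dt}\int_{\gamma_t}\sqrt x\,ds=-\int_{\gamma_t}|\vec H|^2\sqrt x\,ds$, there are times $t_j\in[j,j+1]$ with
\begin{equation}\label{eqn-small}
\int_{\gamma_{t_j}}|\vec H|^2\sqrt x\,ds\to0.
\end{equation}
We claim that $\gamma_{t_j}$ is a graph for large $j$, with $u(\cdot,t_j)\to0$ in $C^1$. It is enough to show that every subsequence has a further subsequence with this property.

Fix a compact connected set of area greater than $\pi/6$ in the interior of $Q$. The arc $\sigma_{t_j}$ meets this set, because it divides $Q$ into regions of areas $\pi/6$ and $\pi/12$. Starting from a point of intersection, parametrise the corresponding component of $\gamma_{t_j}$ periodically by arclength. Pass to a subsequence along which the initial points and velocities converge, and let $\Gamma$ be the maximal stationary curve with the limiting initial data.

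The curves $\gamma_{t_j}$ satisfy the ordinary differential equation
\[X_{ss}=-Y(X)+\langle Y(X),X_s\rangle X_s+\vec H,\]
and $\Gamma$ satisfies the same equation with $\vec H=0$. On a compact parameter interval, $\Gamma$ lies in $\{x>2\delta\}$ for some $\delta>0$. On $\{x\geq\delta\}$ the field $Y$ is Lipschitz, and $\vec H\to0$ in $L^2(ds)$ there by \eqref{eqn-small}. So Gr\"onwall's inequality shows that the curves converge to $\Gamma$ in $C^1$ on that interval.

A transverse crossing of an axis by $\Gamma$ is therefore a limit of crossings by the curves $\gamma_{t_j}$, and these are orthogonal. By Lemma \ref{lem-rigid}, $\Gamma$ is the unit circle. Now $\sigma_{t_j}$ is the part of the curve between the two axis crossings on either side of the initial point. So it converges in $C^1$ to the quarter circle, which proves the claim.

Equation \eqref{eqn-graph} has the form $u_t=A(u,u_\phi)u_{\phi\phi}+B(u)$ with $A>0$ and $B(0)=0$, and $v=u_\phi$ solves $v_t=(Av_\phi)_\phi+B'(u)v$. As long as the curve is a graph with $|u|\leq1$, the maximum principle gives
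\[\|u(\cdot,t)\|_{C^1}\leq e^{C(t-t_j)}\|u(\cdot,t_j)\|_{C^1},\qquad C=\max_{[-1,1]}|B'|.\]
For large $j$ the curve therefore remains such a graph on $[t_j,t_j+2]$. These intervals cover all large times, so $u(\cdot,t)\to0$ in $C^1$ as $t\to\infty$. The equation is then uniformly parabolic, and interior estimates bound all derivatives of $u$. Hence the convergence is smooth.
\end{proof}

\subsection{Surgery and the proof of the main theorem}\label{sec-surgery}

\begin{defn}[after {\cite[Section 5.5]{Evans}}]\label{def-surgery}
Let $\sigma$ have a neck of scale $a$, running from one axis to the point $p$. \emph{Neck-to-neck surgery at scale $a$} consists of two steps.
\begin{enumerate}
\item Replace the neck by an arc in $Q\cap B_a$ which joins $p$ to the other axis without meeting the diagonal, and smooth near $p$, so as to obtain the quarter arc of an embedded equivariant torus.
\item Make this torus monotone by a radial rescaling $(x,\phi)\mapsto(R(x),\phi)$ with $R'>0$.
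\end{enumerate}
In \emph{mean curvature flow with surgery}, a smooth flow with a finite singular time is stopped shortly before that time, a surgery is performed, and the flow is restarted.
\end{defn}

\begin{rem}
This is the operation of \cite{Evans}: the curve is cut at its innermost intersection with the cone of opening angle $\pi/2+2\varepsilon$, closed up across the other axis, and rescaled. There it is introduced for singularities whose blow-ups are the diagonal cone and a Lawlor neck, and that information serves to produce the neck and the cutting point. Lemma \ref{lem-scale} produces them at every singularity. The description of the blow-ups is a separate result of \cite{Evans}, which we neither use nor reprove.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm-detail}]
(1) We saw after Lemma \ref{lem-origin} that the origin is singular. Take a transverse neck of scale $a$ from Lemma \ref{lem-scale}. From $p$, follow the ray towards the origin until $x<\min_{\sigma_t}x$, and then follow a circle of constant $x$ to the other axis. This path lies in $B_a$ and misses the diagonal. It meets $\sigma_t$ only at $p$, since $p$ is the innermost point of $\sigma_t$ on the ray. Substituting it for the neck and rounding the two corners carries out the first step.

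The new enclosed region $\Omega'$ agrees with the old one outside $B_a$, so its area differs from $2\pi/3$ by at most $\pi a$. Put $\lambda=2\pi/(3|\Omega'|)=1+O(a)$. By Lemma \ref{lem-infinity}, if $a$ is small then $\lambda x<1$ on the new curve, whichever time was chosen. So we may rescale by $R(x)=\lambda x$. By \eqref{eqn-coords} this multiplies areas by $\lambda$, and the resulting torus is monotone by Lemma \ref{lem-monotone}. Note that the rescaling tends to the identity as $a\to0$.

(2) One end of the quarter arc has moved to the other axis, so the type has changed. The neck meets the diagonal, because its ends lie on opposite sides of it, and the arc replacing it does not. The rescaling preserves the diagonal. Hence $n$ strictly decreases.

(3) This is Proposition \ref{prop-conv}.

A torus of Chekanov type keeps its type under the flow, so it has $T<\infty$ by (3). If a torus with $n=1$ had $T<\infty$, then (1) and (2) would give a monotone torus with $n=0$, contradicting Lemma \ref{lem-monotone}.
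\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
After a short time, $n$ has a finite value $n_0$. It does not increase under the smooth flow, it drops at every surgery, and it is always at least $1$. So there can be at most $n_0-1$ surgeries. By Theorem \ref{thm-detail}(1), a further surgery is available whenever the current smooth flow has a finite singular time. After at most $n_0-1$ surgeries the smooth flow therefore exists for all time, and it converges to the minimal Clifford torus by Theorem \ref{thm-detail}(3).
\end{proof}

\appendix
\section{A curvature bound away from the origin}\label{appendix}

We prove Lemma \ref{lem-origin}. Suppose that $T<\infty$ and that $x\geq\delta>0$ on every $\gamma_t$. We shall bound the curvature $\kappa=|X_{ss}|$ of $\gamma_t$ as a space curve. The flow then extends past $T$, which is a contradiction.

We work on one component of $\gamma_t$, with unit tangent $\tau$. It divides $S$ into regions of areas $\pi/3$ and $2\pi/3$, so its length exceeds $\pi/2$ by the isoperimetric inequality. Since it lies on $S$, we have $\kappa\geq2$. Constants $C$ depend only on bounds for $DY$ and $D^2Y$ on the convex hull of $S\cap\{x\geq\delta\}$.

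\subsection*{The comparison function}

For points $p,q$ of the curve, let $d$ be their distance in $\bR^3$ and $\ell$ their distance along the curve. With $K_0\geq2$ and $\Lambda>0$ to be chosen, set
\[K=K_0e^{\Lambda t},\quad \chi=\tfrac12\sin\big(2\min(\ell,\tfrac\pi4)\big),\quad \xi=K\chi,\quad \psi=\frac{\arsinh\xi}K,\quad M=\psi\min(1,\xi^2).\]
We claim that $Z=d-\psi\geq0$ on $[0,T)$. This gives $\kappa^2\leq4(K^2+4)$, since as $\ell\to0$
\[Z=\left(\frac{K^2+4}6-\frac{\kappa^2}{24}\right)\ell^3+O(\ell^4).\]
The same expansion shows that at $t=0$, for some $K_0$, we have $Z\geq0$ for all small $\ell$. As $K$ grows, $\psi$ decreases uniformly to $0$. Since $\gamma_0$ is embedded, we can thus fix $K_0$ so that $Z\geq0$ everywhere at $t=0$.

As a function of $\ell$, $\psi$ is $C^1$, non-decreasing and concave, and it is constant for $\ell\geq\pi/4$. In particular it is constant near the pairs of points at which $\ell$ is half the total length. For $\ell<\pi/4$, with primes denoting $\ell$-derivatives,
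\[\psi'=\frac{\chi'}{\sqrt{1+\xi^2}},\qquad 1-\psi'^2=\frac{(K^2+4)\chi^2}{1+\xi^2}\leq2\min(1,\xi^2),\qquad \psi''=-\frac{1-\psi'^2}{\chi\sqrt{1+\xi^2}}.\]
Using $\chi'/\ell\geq\chi'^2/\chi=1/\chi-4\chi$ and $\chi/\sqrt{1+\xi^2}\leq\psi$, we obtain
\begin{equation}\label{eqn-psi}
\psi''+\psi'(1-\psi'^2)/\ell\geq-8M.
\end{equation}
This also holds for $\ell\geq\pi/4$, where we take $\psi''=0$, the derivative from the right. With $y=\arsinh\xi$, the time derivative at fixed $\ell$ satisfies
\begin{equation}\label{eqn-psit}
-\psi_t=\Lambda\psi\left(1-\frac{\tanh y}y\right)\geq\frac{\Lambda M}C.
\end{equation}

Suppose that $Z(\cdot,\cdot,t)$ has a negative minimum at $(p,q)$, so that $0<d<\psi\leq\frac12$. Orient the curve so that a shortest arc runs from $p$ to $q$, and put $w=(X(q)-X(p))/d$. With integrals taken over that arc, \eqref{eqn-flow} gives $\partial_tZ=E+G-\psi_t$, where
\[E=\langle w,X_{ss}(q)-X_{ss}(p)\rangle+\psi'\int\kappa^2\,ds,\qquad G=\int\langle w-\psi'\tau,Y_s\rangle\,ds.\]

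\subsection*{The curvature term}

At the minimum, $\langle w,\tau_p\rangle=\langle w,\tau_q\rangle=\psi'$. Let $e_p,e_q$ be the unit tangents at the ends of the short great circle arc from $p$ to $q$, and let $\nu$ be a unit normal to its plane. Then $e_p+e_q=2\sqrt{1-d^2}\,w$, while $e_q-e_p$ is orthogonal to $w$ and has length $2d$. It follows that
\[\tau_p=b_1e_p+b_2\nu,\qquad \tau_q=b_1e_q\pm b_2\nu,\qquad b_1=\psi'/\sqrt{1-d^2}\in[0,1].\]

If the sign is $+$, move both points forward at unit speed, which keeps $\psi$ fixed. The second variation of $Z$ gives $\langle w,X_{ss}(q)-X_{ss}(p)\rangle\geq-|\tau_q-\tau_p|^2/d=-4b_1^2d$. Since $\int\kappa^2\,ds\geq4d$,
\[E\geq-4b_1d\big(1-\sqrt{1-d^2}\big)\geq-4d^3\geq-4M.\]

If the sign is $-$, then $\tau_p+\tau_q=2\psi'w$. Moving the points apart at unit speed gives $\langle w,X_{ss}(q)-X_{ss}(p)\rangle\geq4\psi''$. By the Cauchy--Schwarz inequality, $\int\kappa^2\,ds\geq|\tau_q-\tau_p|^2/\ell=4(1-\psi'^2)/\ell$. So $E\geq-32M$ by \eqref{eqn-psi}.

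\subsection*{The drift term}

If $\xi\geq1$, then $M=\psi$, and by concavity $|G|\leq C(d+\ell\psi')\leq CM$.

If $\xi<1$, then $\ell<\pi/4$ and $\ell\leq\pi\chi/2$, so $\ell\leq\xi$ and $\ell\leq2\psi$. The constant vector $v=DY(X(p))w$ satisfies $|Y_s-v|\leq C(|w-\tau|+\ell)$, and
\[G=(1-\psi')\int\langle\tau,Y_s\rangle\,ds+\int\langle w-\tau,v\rangle\,ds+\int\langle w-\tau,Y_s-v\rangle\,ds.\]
Since $\int(w-\tau)\,ds=(\ell-d)w$ and $\int|w-\tau|^2\,ds=2(\ell-d)$, we get
\[|G|\leq C\big(\ell(1-\psi')+(\ell-d)+\ell^3\big).\]
Here $\ell-d=\ell-\psi+|Z|$, and $\ell-\psi\leq\ell(1-\psi')\leq2\ell\xi^2\leq4M$, and $\ell^3\leq2M$. So in both cases $|G|\leq C(M+|Z|)$.

\subsection*{Conclusion}

Together with \eqref{eqn-psit}, these estimates give
\[\partial_tZ\geq(\Lambda/C-C)M-C|Z|\]
at every negative spatial minimum. Take $\Lambda\geq C^2$. Then $e^{-(C+1)t}Z$ has positive time derivative at any such minimum, so there is no first time at which it attains a given negative value. Hence $Z\geq0$, and Lemma \ref{lem-origin} follows.\qed

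\end{document}
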